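\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Pc{\mathcal{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{Large-time behaviour of nonlinear diffusions with periodic, nonpotential drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour of the porous medium equation driven by a smooth, periodic, divergence-free drift of mean zero, in dimension $n=2$ or $3$. Solutions of finite mass approach in $L^1$ the source solution of $\partial_t\rho=\dive(\sigma(m\rho^{m-1})\nabla\rho)$, where $\sigma$ is the effective diffusivity of the flow. This holds for every such drift when $1<m<1+1/n$, and in a larger range which is read off from $\det\sigma$. Thus the drift changes the nonlinearity itself. The standard cellular flow turns the Barenblatt exponent $m$ into $(m+1)/2$ exactly when $m<3$. A lattice of jets in $\R^3$ turns slow diffusion into fast diffusion of exponent $2-m$ exactly when $m<4/3$.
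\end{abstract}

\medskip

\textbf{MS Classification:} 35K65, 35B40, 35B27, 76R50.

\section{Introduction}\label{sec-intro}

By a classical theorem of Friedman and Kamin \cite{FK}, nonnegative solutions of the porous medium equation
\[\partial_t\rho-\Delta\rho^m=0,\qquad m>1,\]
with finite mass approach the Barenblatt solution as $t\to\infty$. Otto \cite{O} explained this convergence through the Wasserstein gradient flow structure introduced in \cite{JKO}, and the same approach handles many drifts which derive from a potential. Carlier and Laborde \cite{CL} went beyond potential drifts. They constructed solutions by alternating minimization steps with transport steps along the divergence-free part of the drift, using the fact that such a transport preserves the internal energy. Existence and regularity have since been obtained for much rougher drifts \cite{HKK,KZ}. The same fact, however, is an obstacle to the study of large times: the energy balance does not see a divergence-free drift, so it does not tell which profile the solution selects.

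\medskip

In this paper we identify the profile for
\begin{equation}\label{pme}
\partial_t\rho-\Delta\rho^m+\dive(\rho W)=0\quad\text{in }(0,\infty)\times\R^n,\qquad\rho_{|t=0}=\rho_0,
\end{equation}
where $n\in\{2,3\}$ and $W$ is smooth, periodic, divergence-free and of mean zero. For a linear diffusion $\kappa\Delta$, homogenization theory replaces the drift by a constant matrix $\sigma(\kappa)$. We prove that, in an explicit range of $m$, solutions of \eqref{pme} are asymptotic to the source solution of
\begin{equation}\label{eff}
\partial_t\bar\rho=\dive\big(\sigma(m\bar\rho^{\,m-1})\nabla\bar\rho\big).
\end{equation}
For $m<1+1/n$ nothing more is assumed on $W$. Its streamlines may be chaotic, and $\sigma(\kappa)$ need not behave like a power of $\kappa$.

The difficulty is that the molecular diffusivity $\kappa=m\rho^{m-1}$ tends to zero as the solution spreads. The large-time limit is therefore also a limit of infinite P\'eclet number. The time $1/\kappa$ needed to diffuse across a period cell competes with $t$, and this competition produces a critical value of $m$.

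Nonlinear problems with a strong periodic drift have been homogenized at fixed P\'eclet number by Maru\v{s}i\'c-Paloka and Piatnitski \cite{MP} and by Allaire and Hutridurga \cite{AH}. Large-time asymptotics with periodic coefficients and linear diffusion are studied in \cite{DZ}, and relaxation enhancement for positive solutions of \eqref{pme} on a compact domain in \cite{KSZ}. For the linear equation, the behaviour of $\sigma(\kappa)$ in cellular flows is known from \cite{FP,Ko}, and the time at which homogenization sets in is studied in \cite{F,HIKNP}. When \eqref{eff} is replaced by $\partial_tu=\sum_i\partial_i^2u^{m_i}$, its self-similar solutions and asymptotics are due to Feo, V\'azquez and Volzone \cite{FVV1,FVV2,FVV3}. To our knowledge, the asymptotic profile of \eqref{pme} was not known even for shear or cellular flows.

The proof follows the rescaling strategy of \cite{FK} and has three parts. We first establish a local limit theorem for the linear equation, valid for every $W$ from times of order $1/\kappa$ up to logarithms. We then transfer it to \eqref{pme}, one density level at a time, by means of the kinetic formulation \cite{LPT,CP}. Finally we show that source solutions of the limit equations are unique, without using self-similarity.

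\medskip

Section \ref{sec-prel} collects known facts, and section \ref{sec-main} contains the main result and examples. The linear and nonlinear estimates are in section \ref{sec-est}, and the passage to the limit is in section \ref{sec-proof}. Section \ref{sec-concl} shows that the range of $m$ cannot be improved in general, and treats systems coupled by nonlocal drifts.

\section{Preliminaries}\label{sec-prel}

\subsection{Nonlinear diffusion with a divergence-free drift}\label{sec-pme}

The following facts are standard for bounded divergence-free drifts which are smooth in $x$, since the drift drops out of the energy estimates; see \cite{V,Ca}. For $\rho_0\ge0$ bounded, compactly supported and of mass $M$, equation \eqref{pme} has a unique bounded weak solution $\rho\in C([0,\infty);L^1)$ with $\nabla\rho^m\in L^2$. Its mass is constant and
\begin{equation}\label{basic}
\|\rho(t)\|_\infty\le\min\big(\|\rho_0\|_\infty,\,Ct^{-\frac{n}{n(m-1)+2}}\big),\qquad\operatorname{supp}\rho(t)\subset B_{C(1+t)}.
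\end{equation}
The solution map is an $L^1$ contraction, and this defines the solution for all $0\le\rho_0\in L^1$.

Set $a(\xi)=m\xi^{m-1}$ and, for $\xi>0$,
\[f(t,x,\xi)=\mathbf 1_{\xi<\rho(t,x)},\qquad\Lc_\xi=a(\xi)\Delta+W\cdot\nabla,\qquad q=\delta(\xi-\rho)\,a(\rho)|\nabla\rho|^2.\]
Testing \eqref{pme} with $\Psi(t,x,\rho)$ gives the kinetic identity
\begin{equation}\label{kin}
\Big[\iint f\Psi\,dx\,d\xi\Big]_s^t=\int_s^t\!\!\iint f\,(\partial_t+\Lc_\xi)\Psi-\int_{(s,t)}\partial_\xi\Psi\,dq.
\end{equation}
Here $\Psi$ is smooth in $(t,x)$, Lipschitz in $\xi$, bounded together with these derivatives, and zero for small $\xi$. With $Y(t,\xi)=\int(\rho(t)-\xi)_+\,dx$, the choice $\Psi=\Psi(\xi)$ shows that $Y$ is nonincreasing in $t$ and that
\begin{equation}\label{qmass}
q\big((s,t)\times\R^n\times d\xi\big)=\big(Y(s,\xi)-Y(t,\xi)\big)\,d\xi\le M\,d\xi.
\end{equation}

\subsection{Effective diffusivity}

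Let $\T^n=\R^n/\mathbb Z^n$, $L_\kappa=\kappa\Delta+W\cdot\nabla$ and $S_t^\kappa=e^{tL_\kappa}$. For $e\in\R^n$, let $\chi_e$ be the periodic function of mean zero such that $v_e=e\cdot x+\chi_e$ solves $L_\kappa v_e=0$. The effective diffusivity \cite{BLP} is the symmetric matrix defined by
\[\sigma(\kappa)e\cdot e=\kappa\,\ell_e^2,\qquad\ell_e^2=\int_{\T^n}|\nabla v_e|^2=|e|^2+\int_{\T^n}|\nabla\chi_e|^2.\]
The spectral theorem for the operator $(-\Delta)^{-1}W\cdot\nabla$, which is skew-adjoint in $\dot H^1(\T^n)$, gives the representation \cite{AM}
\begin{equation}\label{stieltjes}
\sigma(\kappa)=\kappa\Id+\int_\R\frac{\kappa}{\kappa^2+s^2}\,d\nu(s),
\end{equation}
where $\nu$ is a finite measure with values in nonnegative symmetric matrices. Hence $\kappa\le\sigma\le\kappa+C/\kappa$, the matrix $\sigma/\kappa$ is nonincreasing, and $\kappa\sigma$ is nondecreasing. If $w-e\cdot x$ is periodic, then $\int(v_e-w)W\cdot\nabla(v_e-w)=0$, and so
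\begin{equation}\label{duality}
\int_{\T^n}(v_e-w)\,W\cdot\nabla w=\kappa\int_{\T^n}\nabla(v_e-w)\cdot\nabla v_e.
\end{equation}

Nash's argument does not see the drift. For periodic $\phi$ and $t\ge1/\kappa$ it gives
\begin{equation}\label{nash}
\|S_t^\kappa\phi\|_\infty\le C\|\phi\|_{L^1(\T^n)},\qquad\Big\|S_t^\kappa\phi-\int_{\T^n}\phi\Big\|_\infty\le Ce^{-\kappa t}\|\phi\|_{L^2(\T^n)}.
\end{equation}
We also use a theorem of Wei \cite[Theorem 1.3]{W}. If $L$ generates a contraction semigroup on a Hilbert space and $\|(L-i\alpha)\phi\|\ge\gamma\|\phi\|$ for all $\alpha\in\R$ and $\phi\in D(L)$, then $\|e^{tL}\|\le e^{\pi/2-\gamma t}$.

\section{Assumptions and main result}\label{sec-main}

{\bf Assumptions on the drift}: $n\in\{2,3\}$, $W\in C^\infty(\T^n;\R^n)$, $\dive W=0$ and $\int_{\T^n}W=0$.

\medskip

\noindent{\bf Assumption on the exponent}: $m>1$, and there are $d\in\R$ and $C>0$ such that
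\begin{equation}\label{hyp}
\det\sigma(\kappa')\le C\Big(\frac{\kappa'}{\kappa}\Big)^d\det\sigma(\kappa)\quad\text{for }0<\kappa'\le\kappa\le1,\qquad\text{and}\qquad(m-1)(n-d)<2.
\end{equation}
Since $\kappa\sigma$ is nondecreasing, the first condition always holds with $d=-n$.

\medskip

A \emph{law} is a locally Lipschitz map $\Sigma$ from $(0,\infty)$ to the positive definite symmetric matrices.

\begin{de}
A source solution of mass $M$ for the law $\Sigma$ is a continuous function $u\ge0$ on $(0,\infty)\times\R^n$ such that:
\begin{itemize}
\item $u$ is bounded on $[s,\infty)\times\R^n$ for every $s>0$;
\item on $\{u>0\}$, $u$ is locally $W^{2,1}_p$ for all $p<\infty$ and solves $\partial_tu=\dive(\Sigma(u)\nabla u)$;
\item $\int u(t)=M$ for all $t>0$, and $u(t)\to M\delta_0$ narrowly as $t\to0$.
\end{itemize}
\end{de}

\begin{thm}\label{main}
Assume \eqref{hyp}, which holds for every $W$ if $1<m<1+1/n$. For each $M>0$, equation \eqref{eff} has a unique source solution $\bar\rho$ of mass $M$. For every $0\le\rho_0\in L^1(\R^n)$ of mass $M$, the solution of \eqref{pme} satisfies
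\[\lim_{t\to\infty}\|\rho(t)-\bar\rho(t)\|_{L^1(\R^n)}=0.\]
\end{thm}

\begin{cor}\label{cor}
Suppose that $\kappa^{-\theta}\sigma(\kappa)$ tends to a positive definite matrix $A$ as $\kappa\to0$, and set $m_*=1+\theta(m-1)$. If $m-m_*<2/n$, then $\|\rho(t)-B(t)\|_1\to0$, where $B$ is the Barenblatt solution of mass $M$ of
\[\partial_tB=\frac{m^\theta}{m_*}\dive(A\nabla B^{m_*}).\]
\end{cor}

Here are three examples. In the last two we use the following bound, obtained by testing the equation for $\chi_e$ with a periodic first integral $\psi$ of $W$:
\begin{equation}\label{firstint}
\Big(\int_{\T^n}\psi\,W\cdot e\Big)^2\le\|\nabla\psi\|_2^2\;\kappa\,\sigma(\kappa)e\cdot e.
\end{equation}

\begin{itemize}
\item \textbf{Cellular flow.} For $W=\nabla^\perp(\sin2\pi x_1\sin2\pi x_2)$, the matrix $\kappa^{-1/2}\sigma(\kappa)$ tends to a positive multiple of the identity \cite{FP,Ko}. For $1<m<3$, solutions therefore approach a Barenblatt solution of exponent $(m+1)/2$. They spread like $t^{1/(m+1)}$ instead of $t^{1/(2m)}$.

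\item \textbf{Lattice of jets.} Let $W=(w_1(x_2,x_3),w_2(x_1,x_3),w_3(x_1,x_2))$, where the $w_i\not\equiv0$ have mean zero and are supported in thin, pairwise disjoint tubes of $\T^3$. Then $W\cdot e$ is a first integral. By \eqref{firstint} and monotonicity, $\kappa\sigma(\kappa)$ has a positive definite limit. For $1<m<4/3$, compactly supported solutions therefore approach the fat-tailed Barenblatt solution of the \emph{fast} diffusion equation of exponent $2-m$.

\item \textbf{Planar flows with open channels.} Let $W=\nabla^\perp H$, where $H$ has a regular level curve which is not contractible in $\T^2$. Let $\psi\ge0$ be a bump function of $H$ supported near this curve, so that $\int\psi W\ne0$. By \eqref{firstint}, the larger eigenvalue of $\sigma$ is of order $1/\kappa$. By \eqref{duality} with $\nabla w=\psi\nabla H$, the smaller one is of order $\kappa$. Thus $d=0$ and the theorem applies for $1<m<2$. For a shear flow $W=(w(x_2),0)$, equation \eqref{eff} reads $\partial_t\bar\rho=\Delta\bar\rho^{\,m}+c\,\partial_1^2\bar\rho^{\,2-m}$ with $c>0$.
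\end{itemize}
The bounds $m<3$ and $m<4/3$ are optimal, by proposition \ref{sharp}.

\medskip

The proof rests on the following rescaling. To a law $\Sigma$ and a density level $\xi$ we attach a time and a covariance matrix,
\[T(\xi)=\big(\xi^2\det\Sigma(\xi)\big)^{-1/n},\qquad E(\xi)=T(\xi)\Sigma(\xi),\qquad\text{so that }\det E(\xi)=\xi^{-2}.\]
\emph{Rescaling at level $\lambda$} replaces $u$ and $\Sigma$ by
\begin{equation}\label{rescale}
\lambda^{-1}u\big(T(\lambda)t,E(\lambda)^{1/2}x\big)\qquad\text{and}\qquad\Sigma(\lambda)^{-1/2}\,\Sigma(\lambda\xi)\,\Sigma(\lambda)^{-1/2}.
\end{equation}
It preserves masses, $L^1$ distances and source solutions. We call $\Sigma$ \emph{admissible} if there are $C_0\ge1$ and $0<\eta\le2/n$ such that, for $\xi>0$ and $0<r\le1$,
\begin{gather}
-C_0\Sigma(\xi)\le\xi\Sigma'(\xi)\le C_0\Sigma(\xi),\label{adm1}\\
T(\xi)\le C_0r^\eta\,T(r\xi),\qquad E(\xi)\le C_0r^\eta E(r\xi),\qquad r\Sigma(r\xi)\le C_0r^\eta\,\Sigma(\xi).\label{adm2}
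\end{gather}
These conditions are invariant under rescaling. The admissible laws with given constants and $\Sigma(1)=\Id$ form a compact set for locally uniform convergence. The last inequality shows that $Q(\xi)=\int_0^\xi\Sigma$ is finite. If we \emph{freeze} $\Sigma$, that is, extend it by constants outside a compact interval, it stays admissible with the same constants.

\begin{lem}\label{lem-adm}
Under \eqref{hyp}, the law $\Sigma=\sigma\circ a$ is admissible, and
\begin{equation}\label{margin}
a(\xi)T(\xi)\ge c\,\xi^{-\eta}\qquad\text{for }\xi\le1.
\end{equation}
\end{lem}

\begin{proof}
Property \eqref{adm1} follows from \eqref{stieltjes}. Put $\beta=(m-1)(n-d)\in[0,2)$, $\eta=(2-\beta)/n$ and $D=\Sigma/a$. The matrix $D$ is nonincreasing, and comparable to $\Id$ for $a\ge1$. So \eqref{hyp} gives $\det D(r\xi)\le Cr^{-\beta}\det D(\xi)$ for all $\xi$. Since $aT=(\xi^2\det D)^{-1/n}$, we get $(aT)(\xi)\le Cr^\eta(aT)(r\xi)$. This implies \eqref{margin} and the first two inequalities of \eqref{adm2}.

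The eigenvalues of $D(\xi)^{-1}D(r\xi)$ are at least $1$, hence at most $Cr^{-\beta}$. Therefore $\Sigma(r\xi)\le Cr^{m-1-\beta}\Sigma(\xi)$. The monotonicity of $\kappa\sigma$ gives $\Sigma(r\xi)\le r^{1-m}\Sigma(\xi)$. The geometric mean of the two bounds is $\Sigma(r\xi)\le Cr^{-\beta/2}\Sigma(\xi)$, and $1-\beta/2\ge\eta$.
\end{proof}

Inequality \eqref{margin} says that the time spent at density $\xi$ is much longer than the time needed to diffuse across a cell.

\section{Estimates}\label{sec-est}

\subsection{Linear estimates, uniform in the diffusivity}

In this subsection $\kappa\le\kappa_0(W)$ is small, $N=\log(1/\kappa)$, and $K\ge1$ is any fixed number. Constants depend only on $W$ and $K$. The restriction $n\le3$ comes from the next lemma.

\begin{lem}\label{planes}
Let $\|\phi\|_{H^1(\T^n)}\le\eps$ and $\|\phi\|_{W^{1,4}(\T^n)}\le\kappa^{-K}\eps$. There are sets $I_1,\dots,I_n\subset\T$ of measure at least $1/2$ such that $|\phi(x)|\le C\eps\sqrt N$ whenever $x_i\in I_i$ for some $i$.
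\end{lem}

\begin{proof}
Let $I_i$ be the set of $s$ for which the restriction of $\phi$ to $\{x_i=s\}$ satisfies both bounds with $2\eps$ in place of $\eps$. By Chebyshev's inequality, $|I_i|\ge1/2$. On a torus of dimension at most two, splitting frequencies at $\Lambda\ge2$ gives the inequality of Brezis and Wainger \cite{BW},
\[\|\phi\|_\infty\le C\sqrt{\log\Lambda}\,\|\phi\|_{H^1}+C\Lambda^{-1/2}\|\phi\|_{W^{1,4}}.\]
Take $\Lambda=\kappa^{-2K}$.
\end{proof}

In particular, the bound holds on the boundary of some period cube. Let $X_t$ be the diffusion with generator $L_\kappa$ starting from an arbitrary point $x$.

\begin{lem}\label{weakclt}
We have $\|\chi_e\|_\infty\le C\ell_e\sqrt N$. Moreover, for each $t$ and $e$ there is a centred Gaussian variable $Z$ of variance $2\kappa t\ell_e^2$ such that
\begin{equation}\label{coupling}
\Ex|e\cdot(X_t-x)-Z|^2\le CN\ell_e^2(1+\kappa t)^{1/2}.
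\end{equation}
\end{lem}

\begin{proof}
Let $|e|=1$ and $\ell=\ell_e\ge1$. By elliptic regularity, the $C^2$ norms of $\chi_e$ and of the function $\psi$ below are bounded by a power of $1/\kappa$. Lemma \ref{planes} bounds $|\chi_e|$ by $C\ell\sqrt N$ on the boundary of a period cube. The maximum principle for $v_e$ extends the bound to the cube.

Let $\mu=\kappa|\nabla v_e|^2$, whose mean is $\bar\mu=\kappa\ell^2$. Let $\psi$ be the periodic solution of $-L_\kappa\psi=\mu-\bar\mu$ with median zero. We claim that
\begin{equation}\label{second}
\|\psi\|_\infty\le CN\ell^2.
\end{equation}
The truncation $\psi_h=\max(-h,\min(\psi,h))$ satisfies $\kappa\int|\nabla\psi_h|^2=\int\psi_h(\mu-\bar\mu)\le2h\kappa\ell^2$. Take $h=C'N\ell^2$ with $C'$ large. Lemma \ref{planes} gives $|\psi_h|\le C\ell\sqrt{hN}<h$, hence $|\psi|<h$, on the boundary of a period cube, which we may take inside $[0,2]^n$. Since $L_\kappa(\psi+v_e^2/2)=\bar\mu\ge0$, the maximum principle gives $\psi\le CN\ell^2$. It also gives $\psi\ge-h-\bar\mu w$, where $-L_\kappa w=1$ in the cube and $w=0$ on its boundary. Stampacchia's truncation argument, in which the drift drops out, yields $w\le C/\kappa$. This proves \eqref{second}.

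Let $A_t=\int_0^t\mu(X_s)\,ds$. By It\^o's formula, $|\Ex A_t-\bar\mu t|\le2\|\psi\|_\infty$ for every starting point. By the Markov property,
\begin{align*}
\Ex(A_t-\bar\mu t)^2&=2\,\Ex\int_0^t\big(\mu(X_s)-\bar\mu\big)\,\Ex_{X_s}\big(A_{t-s}-\bar\mu(t-s)\big)\,ds\\
&\le4\|\psi\|_\infty(\Ex A_t+\bar\mu t)\le CN^2\ell^4(1+\kappa t).
\end{align*}
The martingale $v_e(X_t)-v_e(x)$ has bracket $2A_t$, so it equals $\beta(2A_t)$ for a Brownian motion $\beta$, and $2A_t$ is a stopping time. Take $Z=\beta(2\bar\mu t)$. Then $\Ex|\beta(2A_t)-Z|^2=2\Ex|A_t-\bar\mu t|$, and \eqref{coupling} follows from the bound on $\chi_e$.
\end{proof}

To strengthen this to a bound in total variation, we must exclude oscillations at small scales. For $k\in[-\pi,\pi]^n$, let $L^{(k)}=e^{-ik\cdot x}L_\kappa e^{ik\cdot x}$, acting on $L^2(\T^n)$.

\begin{lem}\label{bloch}
We have $\|e^{tL^{(k)}}\|_{L^2\to L^2}\le C\exp\big(-c\,\kappa t\min(\ell_k^2,1/N)\big)$.
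\end{lem}

\begin{proof}
Let $\|\phi\|_2=1$, $\alpha\in\R$, $h=(L^{(k)}-i\alpha)\phi$, and write $\|h\|_2=\kappa\eps^2$. By Wei's theorem it suffices to show that $\eps^2\le c_0/N$ implies $\ell_k\le C\eps$, for a small constant $c_0$.

The real part of $\int h\bar\phi$ gives $\|(\nabla+ik)\phi\|_2\le\eps$. In Fourier variables this implies $|k|\le\eps$ and, after multiplying $\phi$ by a constant of modulus one, $\|\phi-1\|_{H^1}\le C\eps$. The imaginary part gives $|\alpha|\le C$, and then the equation gives $\|\phi\|_{W^{1,4}}\le C\|\phi\|_{H^2}\le C/\kappa$. Apply lemma \ref{planes} to $\phi-1$, with $K=2$ and with $C(c_0/N)^{1/2}$ in place of $\eps$. If $c_0$ and then $\kappa_0$ are small, we obtain $|\phi-1|\le1/8$ whenever $x_i\in I_i$ for some $i$.

We now construct a phase for $\Phi=e^{ik\cdot x}\phi$. Set
\[\theta(x)=\sum_i\frac{k_i}{|I_i|}\int_0^{x_i}\mathbf 1_{I_i},\qquad\varphi=e^{-i\theta}\Phi.\]
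The function $\theta-k\cdot x$ is periodic, with $W^{1,\infty}$ norm at most $C\eps$. So $\varphi$ is periodic, $\|\varphi-1\|_{H^1}\le C\eps$, and $|\varphi-1|\le1/4$ a.e. on $\{\nabla\theta\neq0\}$. Fix $F\in C_c^\infty(\mathbb C;\R)$ equal to $\arg z$ near $\{|z-1|\le1/4\}$, and put
\[w=\theta+F(\varphi),\qquad\gamma=DF(\varphi)[i\varphi].\]
Then $\gamma$ is bounded, and equals $1$ where $|\varphi-1|\le1/4$. Hence $\gamma\nabla\theta=\nabla\theta$ and $\int\gamma\ge1/2$. The equation for $\phi$ reads
\[W\cdot\nabla\varphi+i(W\cdot\nabla\theta-\alpha)\varphi=e^{-i\theta}\big(e^{ik\cdot x}h-\kappa\Delta\Phi\big).\]
Applying the real linear form $DF(\varphi)$, we find
\[W\cdot\nabla w=\alpha\gamma+\kappa\dive p+\kappa r,\qquad p=-DF(\varphi)[e^{-i\theta}\nabla\Phi],\]
where $|r|\le C|h|/\kappa+C(|\nabla\varphi|+|\nabla\theta|)|\nabla\Phi|$. Both $p$ and $r$ are periodic, with $\|p\|_2\le C\eps$ and $\|r\|_1\le C\eps^2$. Since $W$ has mean zero, $\int W\cdot\nabla w=0$, and therefore $|\alpha|\le C\kappa\eps^2$.

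Finally we use \eqref{duality} with $e=k$. We have $\|\nabla w\|_2\le C\eps$, and $\|v_k-w\|_\infty\le C(1+\ell_k\sqrt N)$ by lemma \ref{weakclt}. Thus
\[\ell_k^2\le C\eps(\ell_k+\eps)+C\eps^2(1+\ell_k\sqrt N)\le C\eps\ell_k+C\eps^2.\qedhere\]
\end{proof}

Let $G_t^\kappa=e^{t\sigma(\kappa):D^2}$ and $R_t^\kappa=S_t^\kappa-G_t^\kappa$. Because of the last term in \eqref{kin}, we also need to differentiate $R_t^\kappa$ in $\kappa$.

\begin{prop}\label{llt}
Let $|g|\le1$, and suppose that $g$ is a constant plus a $C_c^\infty$ function of $L^2$ norm at most $\Lambda$, where $\Lambda\ge1$.
\begin{enumerate}
\item[(i)] If $\|R_t^{\kappa'}g\|_\infty\le\eps$ for all real $\kappa'$ with $|\kappa'-\kappa|\le\kappa/10$, then $\kappa\|\partial_\kappa R_t^\kappa g\|_\infty\le C\eps\log\big(2+\frac{\Lambda}{\kappa\eps}\big)$.
\item[(ii)] If $t\le\kappa^{-K}$ and $\Lambda\le\kappa^{-K}$, then
\[\|R_t^\kappa g\|_\infty+\kappa\|\partial_\kappa R_t^\kappa g\|_\infty\le CN^6(1+\kappa t)^{-1/4}.\]
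\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $R_t^\kappa$ vanishes on constants, we may assume $g\in C_c^\infty$. Consider complex $z$ with $|z-\kappa|\le\kappa/10$. The operator $S_t^z$ is holomorphic in $z$ and is a contraction of $L^2(\R^n)$. Duhamel's formula and the bound $\|e^{tz\Delta}\nabla\|_{L^\infty\to L^\infty}\le C(\kappa t)^{-1/2}$ give
\[\|S_t^zg\|_\infty\le C\min\big(\|g\|_\infty,(\kappa t)^{-n/4}\|g\|_2\big)\qquad\text{for }t\le c\kappa.\]
Hence $\|S_t^zg\|_\infty\le C\kappa^{-2}\Lambda$ for all $t$. By \eqref{stieltjes}, $|(\sigma(z)-\sigma(\kappa))e\cdot e|\le\frac12\sigma(\kappa)e\cdot e$ for real $e$, so that $\|G_t^zg\|_\infty\le C$. The two-constants theorem in each half-disc now gives
\[|R_t^zg(x)|\le\eps\,\big(2+C\kappa^{-2}\Lambda/\eps\big)^{C|z-\kappa|/\kappa}.\]
Apply Cauchy's estimate on the circle of radius $c\kappa/\log(2+\frac{\Lambda}{\kappa\eps})$.

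(ii) Let $p$ and $\bar p$ be the densities of $S_t^\kappa(x,dy)$ and $G_t^\kappa(x,dy)$, and put $s=\kappa t$. By (i), it suffices to prove $\|p-\bar p\|_1\le CN^5s^{-1/4}$, and we may assume $s\ge N^8$. Define linear forms on $L^2(\T^n)$ by
\[\Theta_k(\phi)=\int_{\R^n}(p-\bar p)(y)\,e^{ik\cdot(y-x)}\phi(y)\,dy.\]
Plancherel's identity gives $\|p-\bar p\|_2^2=\fint_{[-\pi,\pi]^n}\|\Theta_k\|^2dk$. Since $\sigma\ge\kappa$, for $\|\phi\|_2=1$ we have
\[\Theta_k(\phi)=e^{tL^{(k)}}\phi(x)-e^{-s\ell_k^2}\int_{\T^n}\phi+O(e^{-s}),\qquad e^{tL^{(k)}}\phi(x)=\Ex\big[e^{ik\cdot(X_t-x)}\phi(X_t)\big].\]
If $s\ell_k^2\ge N^2$, then lemma \ref{bloch} and \eqref{nash} give $\|\Theta_k\|\le Ce^{-cN^2}$. Otherwise let $t_0=N^2/\kappa$. By \eqref{nash}, \eqref{coupling} and the Cauchy--Schwarz inequality, uniformly in space,
\[e^{t_0L^{(k)}}\phi=\int_{\T^n}\phi+O\big(N\ell_k+e^{-N^2}\big),\qquad e^{(t-t_0)L^{(k)}}1=e^{-(s-N^2)\ell_k^2}+O\big(\sqrt N\,\ell_k\,s^{1/4}\big).\]
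As $\ell_k\le Ns^{-1/2}$, this gives $\|\Theta_k\|\le CN^2s^{-1/4}$. These $k$ fill a volume at most $CN^n\det(t\sigma)^{-1/2}$, and so
\[\|p-\bar p\|_2\le CN^{2+n/2}s^{-1/4}\det(t\sigma)^{-1/4}.\]
Now $\|p-\bar p\|_1=2\int(\bar p-p)_+$. Use the Cauchy--Schwarz inequality on $\{|(t\sigma)^{-1/2}(y-x)|\le N\}$, and the Gaussian tail of $\bar p$ outside this ellipsoid.
\end{proof}

\subsection{Nonlinear estimates, level by level}

Fix $M>0$. We treat simultaneously three kinds of functions $u$ of mass $M$:
\begin{enumerate}
\item[(a)] solutions of \eqref{pme} with compactly supported data $0\le\rho_0\le\eps_0$, with the law $\Sigma=\sigma\circ a$;
\item[(b)] source solutions for an admissible law;
\item[(c)] solutions of $\partial_tu=\dive(\Sigma(u)\nabla u)$ for a frozen admissible law, with nonnegative data in $C_c^\infty$.
\end{enumerate}
Here $\eps_0=\eps_0(M,m,W)$ is small. In case (a), only the levels $\xi\le\eps_0$ play a role. In case (c) the equation is uniformly parabolic, and the solution is provided by \cite{LSU}. In cases (b) and (c), formulas \eqref{kin} and \eqref{qmass} hold for $s>0$ with $\Lc_\xi=\Sigma(\xi):D^2$ and $q=\delta(\xi-u)\,\Sigma(u)\nabla u\cdot\nabla u$.

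We write $S_t=e^{t\Lc_\xi}$, $G_t=e^{t\Sigma(\xi):D^2}$ and $R_t=S_t-G_t$, so that $R_t=0$ in cases (b) and (c). Constants depend on $M$ and on the admissibility constants, and in case (a) also on $m$, $W$ and $K$.

Let $\lambda>0$, with $\lambda\le\eps_0$ in case (a), and let $J\subset[\lambda,2\lambda]$ be a compact interval. Choose a smooth function $b=b_J$ with $b(0)=0$, $0\le b'\le\mathbf 1_J$, $b'=1$ on the middle third of $J$, and $|b''|\le10/|J|$. Let $\Bc_\tau=(\tau\Sigma(\lambda))^{1/2}B_1$, and let $\Gamma_\tau$ be the centred Gaussian density of covariance $C_1\tau\Sigma(\lambda)$, for a large constant $C_1$. Set
\[\omega(s)=|\log\lambda|^6(1+a(\lambda)s)^{-1/4}\ \text{ in case (a)},\qquad\omega=0\ \text{ otherwise}.\]
The following inequality takes the place of the energy estimate.

\begin{prop}\label{key}
Let $0<\tau<t$, and let $\psi\equiv1$ or $\psi\in C_c^\infty(\R^n;[0,1])$. In case (a) assume that $\tau\le\lambda^{-K}$ and, unless $\psi\equiv1$, that $\|\psi\|_2\le\lambda^{-K}$. Then
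\begin{multline}\label{keyineq}
\int\psi(y)\fint_{\Bc_\tau}\big|b(u(t-\tau,y+z))-b(u(t,y))\big|^2dz\,dy\\
\le C\int_{(t-\tau,t)\times\R^n\times J}\big(\Gamma_{t-s}*\psi(x)+\omega(t-s)\big)\,dq(s,x,\xi)+C\omega(\tau)\lambda^2\,|\{u(t-\tau)>\lambda\}|.
\end{multline}
\end{prop}

\begin{proof}
Let $g(y,\xi)=\psi(y)\,b'(\xi)\big(b(\xi)-b(u(t,y))\big)$, so that $|g|/\lambda+|\partial_\xi g|\le C\psi\mathbf 1_J$. Use $\Psi(s)=S_{t-s}g$ in \eqref{kin}. To justify this, approximate $b(u(t))$, whose $L^2$ norm is at most $|J|(M/\lambda)^{1/2}$, by $C_c^\infty$ functions with values in $[0,|J|]$. We get
\begin{equation}\label{duh}
\iint f(t-\tau)\,G_\tau g-\iint f(t)\,g=\int_{(t-\tau,t)}\partial_\xi(S_{t-s}g)\,dq-\iint f(t-\tau)\,R_\tau g.
\end{equation}
By \eqref{adm1}, for $\xi\in J$ the kernel $G_s^\xi$ of $G_s$ satisfies $G_s^\xi+\xi|\partial_\xi G_s^\xi|\le C\Gamma_s$ and $G_\tau^\xi\ge c\mathbf 1_{\Bc_\tau}/|\Bc_\tau|$. Proposition \ref{llt} gives $|R_sg|/\lambda+|\partial_\xi(R_sg)|\le C\omega(s)\mathbf 1_J$. So the right-hand side of \eqref{duh} is bounded by that of \eqref{keyineq}.

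Since $G_\tau^\xi$ has integral one, the left-hand side of \eqref{duh} equals
\[\iint\psi(y)\int_{u(t,y)}^{u(t-\tau,y+z)}G_\tau^\xi(z)\,b'(\xi)\big(b(\xi)-b(u(t,y))\big)\,d\xi\,dz\,dy.\]
Whatever the order of its endpoints, the inner integral is at least $\frac12\min_{\xi\in J}G_\tau^\xi(z)\,|b(u(t-\tau,y+z))-b(u(t,y))|^2$.
\end{proof}

\begin{cor}\label{weaktype}
For all $\lambda>0$ and $t>0$,
\begin{equation}\label{high}
\lambda\,\big|\{(s,x):u(s,x)>\lambda\}\big|\le CT(\lambda),\qquad Y(t,\lambda)\le CT(\lambda)/t.
\end{equation}
\end{cor}

\begin{proof}
Take $\psi\equiv1$, $J=[\lambda,2\lambda]$ and $\tau=C_2T(\lambda)$, with $C_2$ such that $|\Bc_\tau|=2M/\lambda$. The function $b(u(t))$ vanishes outside a set of measure $M/\lambda$. So the left-hand side of \eqref{keyineq} is at least $c\lambda^2|\{u(t-\tau)>2\lambda\}|$. Fix $t^*<\infty$, let
\[V(\lambda)=\frac{\lambda}{T(\lambda)}\,\big|\{(s,x):s<t^*,\ u>\lambda\}\big|,\]
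and integrate over $0<t-\tau<t^*$ using \eqref{qmass}. In cases (b) and (c) this gives $V(2\lambda)\le C$.

In case (a), \eqref{margin} gives $\omega(\tau)+\fint_0^\tau\omega\le C\lambda^{\eta/5}$, so $V(2\lambda)\le C+C\eps_0^{\eta/5}V(\lambda)$. The function $V$ is bounded, since $V\le Mt^*/T$ and $V$ vanishes above $\eps_0$. For small $\eps_0$ we conclude that $\sup V\le C$.

Let $t^*\to\infty$ to obtain the first bound. The second follows from $tY(t,\lambda)\le\int_0^\infty Y(s,\lambda)\,ds\le C\int_\lambda^\infty T(\xi)\,d\xi/\xi$ and \eqref{adm2}.
\end{proof}

Next we show that mass is lost neither at infinity nor at low densities. Put
\[\delta(t,\lambda)=\frac{t}{T(\lambda)}+\int|E(\lambda)^{-1/2}x|\,u(0,x)\,dx+\lambda,\]
where the second term is omitted in case (b), and the third is kept only in case (a).

\begin{prop}\label{confine}
There is $c>0$ such that, for all $t,\lambda>0$,
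\begin{equation}\label{low}
\int\min(u(t),\lambda)\,dx+\int\min\big(1,|E(\lambda)^{-1/2}x|^2\big)\,u(t)\,dx\le C\delta(t,\lambda)^c.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\delta=\delta(t,\lambda)\le1$. Let $g(x)=g_0(E(\lambda)^{-1/2}x)$, where $g_0\le1$ is smooth, comparable to $\min(1,|x|^2)$, and equal to $1$ outside $B_1$. For $\vartheta\in(0,1]$ and $\xi\ge\lambda/2$, set
\[\tau=\vartheta T(\xi),\qquad\Phi(\cdot,\xi)=\fint_0^\tau S_sg\,ds\ge0.\]
We claim that
\begin{equation}\label{phi}
|\Phi-g|+\xi|\partial_\xi\Phi|+\tau|\Lc_\xi\Phi|\le C\vartheta^{1/2}(\lambda/\xi)^{\eta/2}+C\vartheta^{-1/4}\lambda^{\eta/9},
\end{equation}
where the last term is present only in case (a).

We have $\tau\Lc_\xi\Phi=S_\tau g-g$, $\tau\partial_\tau\Phi=S_\tau g-\Phi$ and $\xi|\partial_\xi\tau|\le C\tau$. So it suffices to bound $|S_sg-g|+\xi|\partial_\xi S_sg|$ at $s=\tau$ and on average over $(0,\tau)$. For $G_s$ in place of $S_s$, this quantity is at most $C\big(\tau\tr(E(\lambda)^{-1}\Sigma(\xi))\big)^{1/2}$, which gives the first term by \eqref{adm2}. For $R_s$ there are two cases.
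\begin{itemize}
\item If $\xi\le\sqrt\lambda$, use proposition \ref{llt}(ii), with $\|1-g\|_2\le C\lambda^{-1/2}\le C/\xi$ and $a(\xi)\tau\ge c\vartheta\lambda^{-\eta/2}$.
\item If $\xi>\sqrt\lambda$, then \eqref{coupling} and \eqref{margin} give, for $s\le T(\xi)$ and all diffusivities comparable to $a(\xi)$,
\[\Ex|E(\lambda)^{-1/2}(X_s-x)|^2\le C|\log\lambda|\tr\big(E(\lambda)^{-1}E(\xi)\big)\le C|\log\lambda|\,\lambda^{\eta/2}.\]
Hence $|R_sg|\le C\lambda^{\eta/5}$, and proposition \ref{llt}(i) bounds the derivative.
\end{itemize}
This proves \eqref{phi}.

Now use $\Psi=\beta(\xi)\Phi$ in \eqref{kin}, where $\beta$ increases from $0$ to $1$ on $[\lambda/2,\lambda]$, and let $s\to0$. The term $-\int\beta'\Phi\,dq$ is nonpositive. By \eqref{high}, $\xi\int_0^t\!\int f\,dx\,ds\le C\min(t,T(\xi))$. Together with \eqref{qmass} and \eqref{phi}, this gives
\[\int g\,(u(t)-\lambda)_+\le C\delta+C\vartheta^{1/2}+C\vartheta^{-1/2}\int_{\lambda/2}^\infty\min\Big(1,\frac{t}{T(\xi)}\Big)\Big(\frac\lambda\xi\Big)^{\eta/2}\frac{d\xi}{\xi}+C\vartheta^{-5/4}\delta^{\eta/10}.\]
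By \eqref{adm1}, $t/T(\xi)\le C\delta(\xi/\lambda)^C$, so the integral is bounded by a constant times a positive power of $\delta$. Taking for $\vartheta$ a small power of $\delta$, we obtain
\begin{equation}\label{upper}
\int g\,(u(t)-\lambda)_+\le C\delta^{2c}
\end{equation}
for some $c>0$.

Since $\lambda|\{g<\eps\}|\le C\eps$ for $\eps\le1$, the choice $\eps=\delta^c$ gives $\lambda|\{u(t)>2\lambda\}|\le C\delta^c$. This bound is trivial when $\delta>1$. By \eqref{adm2}, $\delta(t,2^{-i}\lambda)\le C2^{-i\eta/2}\delta(t,\lambda)$. Summing over the levels $2^{-i}\lambda$, we get $\int\min(u(t),\lambda)\le C\delta^c$. With \eqref{upper}, this proves \eqref{low}.
\end{proof}

\section{Convergence and proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Compactness and regularity of the limits}

\begin{prop}\label{compact}
Let $(u_j)$ be one of the following sequences:
\begin{itemize}
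\item the rescalings of one function of kind (a), at levels $\lambda_j\to0$;
\item functions of kind (b);
\item functions of kind (c) with $\int|x|\,u_j(0)\to0$.
\end{itemize}
Suppose that the corresponding laws $\Sigma_j$ are admissible with the same constants and converge locally uniformly to a law $\Sigma$. Then there are a subsequence and a source solution $u$ of mass $M$ for $\Sigma$ such that $u_j(t_j)\to u(t)$ in $L^1(\R^n)$ whenever $t_j\to t>0$.
\end{prop}

\begin{proof}
The estimates of section \ref{sec-est} are preserved by rescaling. For the first kind of sequence and a fixed rescaled level, \eqref{margin} shows that the error $\omega$ becomes
\[\omega_j(s)\le C|\log\lambda_j|^6(1+c\lambda_j^{-\eta}s)^{-1/4}.\]
It tends to zero for each $s>0$ and in $L^1_{\rm loc}([0,\infty))$. For all three kinds, $\delta_j(t,\lambda)\to t/T(\lambda)$.

\smallskip
\emph{Step 1: strong convergence.} Fix $J$ and $t^*$. Take $\psi\equiv1$ in \eqref{keyineq}, integrate in $t$, and average over $\tau\in[\tau_0,2\tau_0]$. By Jensen's inequality and \eqref{qmass}, $b(u_j)$ differs from its average over these space-time shifts by at most $C\sqrt{\tau_0}+o(1)$ in $L^2((2\tau_0,t^*)\times\R^n)$. For fixed $\tau_0$ the averages are bounded and equicontinuous. So $b(u_j)$ is relatively compact in $L^2_{\rm loc}$.

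Countably many $b_J$ separate the points of $[0,\infty]$, so a subsequence of $u_j$ converges a.e. to some $u$. By \eqref{high} and \eqref{low}, $u_j(t)$ is equi-integrable and tight. Hence $u_j(t)\to u(t)$ in $L^1$ for a.e. $t$, and $u$ satisfies \eqref{high} and \eqref{low} with $\delta=t/T(\lambda)$. We may also assume that $q_j$ converges vaguely to some $q\ge0$, which satisfies \eqref{qmass} with ``$\le$'' for a.e. $s<t$.

\smallskip
\emph{Step 2: the limit equation.} We claim that
\begin{equation}\label{limkin}
\partial_tf=\Sigma(\xi):D^2f+\partial_\xi q\qquad\text{in }\mathcal D'\big((0,\infty)\times\R^n\times(0,\infty)\big).
\end{equation}
Only the first kind of sequence needs an argument. Given a test function $\phi$, set $h=-(\partial_t+\Sigma_j:D^2)\phi$ and $\Psi(t)=\int_t^\infty S_{s-t}h(s)\,ds$, in rescaled variables. Then $(\partial_t+\Lc_\xi)\Psi=-h$ and $\phi(t)=\int_t^\infty G_{s-t}h(s)\,ds$. Proposition \ref{llt} gives $|\Psi-\phi|+|\partial_\xi(\Psi-\phi)|\le C\int_0^C\omega_j\to0$. Inserting $\Psi$ in \eqref{kin} proves \eqref{limkin}.

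\smallskip
\emph{Step 3: $q$ controls the gradient.} We claim that $\max(\eps,\min(u,1/\eps))$ has a gradient in $L^2_{\rm loc}$ for every $\eps>0$, and that
\begin{equation}\label{dissip}
\iint\psi\,\mathbf 1_{u\in I}\,\Sigma(u)\nabla u\cdot\nabla u\le C\int\psi(t,x)\,\mathbf 1_I(\xi)\,dq
\end{equation}
for every open interval $I\subset(0,\infty)$ and every test function $\psi\ge0$. We use difference quotients, in the spirit of \cite{BBM}. Apply \eqref{keyineq} with $\psi(t,\cdot)$, integrate in $t$, let $j\to\infty$, and divide by $\tau$. As $\tau\to0$, the right-hand side tends to $C\int\psi\mathbf 1_J\,dq$. On the left,
\[\tau^{-1/2}\big(b(u(t-\tau,y+\sqrt\tau z))-b(u(t,y))\big)\to z\cdot\nabla b(u)\]
in the sense of distributions in $(t,y,z)$. Weak lower semicontinuity gives $\iint\psi\,\Sigma(\lambda)\nabla b(u)\cdot\nabla b(u)\le C\int\psi\mathbf 1_J\,dq$. Now sum over a family of intervals $J\subset I$ with bounded overlap, whose middle thirds cover $I$.

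\smallskip
\emph{Step 4: boundedness.} Let $k>0$, rescale at level $k$, and put $w=\min((u-1)_+,1)$. The inequality $\int w^{2+2/n}\le C\|w\|_1^{2/n}\|\nabla w\|_2^2$, together with \eqref{dissip} and \eqref{qmass}, gives $\int_s^\infty\!\int w^{2+2/n}\le CY(s,1)^{1+2/n}$. Scaling back, we find for $0<h\le k$
\[k\,|\{t>s,\ u>k+h\}|\le C(k/h)^3\,T(k)\,Y(s,k)^{1+2/n}.\]
Use this for the levels $\xi\in[k+h,2k]$, and use it with $k=h=\xi/2$ for the levels $\xi>2k$. Integration in $\xi$ gives
\[(t-s)\,Y(t,k+h)\le C(k/h)^3\,T(k)\,Y(s,k)^{1+2/n}.\]
The numbers $Y_i=Y\big(t(1-2^{-i-1}),k(2-2^{-i})\big)$ thus satisfy $Y_0\le M$ and $Y_{i+1}\le C16^i\,t^{-1}T(k)\,Y_i^{1+2/n}$. It follows that $u(t)\le2k$ for $t\ge CT(k)$. Since $T(k)\to0$ as $k\to\infty$, $u$ is bounded away from $t=0$.

\smallskip
\emph{Step 5: continuity.} Away from $t=0$, the measure $q$ vanishes for large $\xi$. Also $Y(s,\xi)-Y(t,\xi)\to0$ as $\xi\to0$, and $\Sigma$ is integrable at $0$. So \eqref{limkin} may be tested with any Lipschitz function of $\xi$. In particular $\partial_tu=D^2:Q(u)$, each $\max(u,k)$ is a subsolution of this equation, and
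\begin{equation}\label{below}
\partial_t\int_u^\infty\gamma=D^2:\int_u^\infty\gamma\Sigma+\int\gamma'\,dq
\end{equation}
for every Lipschitz $\gamma(\xi)$ vanishing for large $\xi$.

Let $Z_r=(-r^2,r^2)\times B_r$. Fix $(t_0,x_0)$, set $u^r(t,x)=u(t_0+r^2t,x_0+rx)$, and let $\mu=\lim_{r\to0}\operatorname{ess\,sup}_{Z_1}u^r$. If $\mu=0$, then $u$ has essential limit $0$ at this point. Suppose that $\mu>0$.

On each $Z_R$, the function $\operatorname{ess\,sup}_{Z_R}u^r-\max(u^r,\mu/2)$ is a nonnegative supersolution of a linear, uniformly parabolic equation in divergence form. Its essential infimum on any $Z_\eps$ tends to zero with $r$. By the weak Harnack inequality \cite{T}, $u^r\to\mu$ in $L^1_{\rm loc}(\{t<0\})$. By \eqref{below}, $\partial_t(\mu-u^r)_+\le D^2:F$ with $|F|\le C_\mu(\mu-u^r)_+$. Gronwall's lemma with the weight $\exp(-\sqrt{1+|x|^2})$ then gives $u^r\to\mu$ in $L^1(Z_2)$.

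We now run De Giorgi's iteration, truncated as in \cite{AD} so as to avoid the level zero. Put
\[k_i=\mu\big(\tfrac12+2^{-i-2}\big),\qquad\gamma_i(\xi)=\big(k_i-\max(\xi,\mu/4)\big)_+,\qquad y_i=|\{u^r<k_i\}\cap Z_{1+2^{-i}}|.\]
Let $\zeta_i$ be a cutoff between $Z_{1+2^{-i-1}}$ and $Z_{1+2^{-i}}$. From \eqref{below} and \eqref{dissip},
\[\sup_t\int\zeta_i^2\gamma_i(u^r)^2+\iint\big|\nabla\big(\zeta_i\gamma_i(u^r)\big)\big|^2\le C_\mu4^iy_i.\]
The parabolic Sobolev inequality gives $y_{i+1}\le C_\mu^{\,i+1}y_i^{1+2/n}$. Since $y_0\to0$ with $r$, we get $u^r\ge\mu/2$ on $Z_1$ for small $r$.

The equation is therefore uniformly parabolic near $(t_0,x_0)$, and $u$ is continuous and $W^{2,1}_p$ there \cite{LSU}. So $u$ has a continuous representative. By \eqref{low}, its mass is $M$ at all times and $u(t)\to M\delta_0$. Thus $u$ is a source solution, and $u\in C((0,\infty);L^1)$ by Scheff\'e's lemma.

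\smallskip
\emph{Step 6: convergence at each time.} By monotonicity, $Y_j(\cdot,\xi)\to Y(\cdot,\xi)$ locally uniformly. Fix $J$ in our countable family. Along a further subsequence, $\int_{s<t',\,\xi\in J}\omega_j(t'-s)\,dq_j\to0$ for a.e. $t'$. For a.e. $t'>t$, inequality \eqref{keyineq} between the times $t_j$ and $t'$ gives
\[\limsup_j\Big\|b(u_j(t_j))-\fint_{\Bc_{t'-t}}b(u(t',\cdot-z))\,dz\Big\|_2^2\le C\int_J\big(Y(t,\xi)-Y(t',\xi)\big)\,d\xi.\]
Letting $t'\downarrow t$, we get $b(u_j(t_j))\to b(u(t))$ in $L^2$. As in Step 1, $u_j(t_j)\to u(t)$ in $L^1$.
\end{proof}

\subsection{Uniqueness of the source solution}

Strict $L^1$ contraction, derived from the strong maximum principle, is a classical tool; it is used for self-similar solutions in \cite{FVV1}. Here the positivity sets are not known to be connected, and we get around this with a translation argument.

\begin{prop}\label{unique}
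An admissible law has exactly one source solution of each mass $M>0$.
\end{prop}

\begin{proof}
For existence, freeze the law outside $[1/j,j]$, take smooth data concentrating at the origin, and apply proposition \ref{compact}. Now let $u_1,u_2$ be two source solutions of mass $M$.

\smallskip
\emph{Step 1: contraction.} Write $\Pc(w)=\partial_tw-D^2:Q(w)$ and $w_i=\max(u_i,\eps)$. Then $\Pc(w_i)=-q_i^\eps$, where $q_i^\eps\ge0$ is a measure. Its mass on $(s,t)\times\R^n$ is $Y_i(s,\eps)-Y_i(t,\eps)$, which tends to $0$ with $\eps$.

The $w_i$ are continuous, with locally bounded gradients. Test the difference of their equations with $\psi\min((w_1-w_2)_+/h,1)$, where $\psi\ge0$, and let $h\to0$. We have $\nabla(w_1-w_2)\cdot(\Sigma(w_1)\nabla w_1-\Sigma(w_2)\nabla w_2)\ge-C|w_1-w_2|^2$ locally, and so we obtain Kato's inequality $\Pc(\max(w_1,w_2))-\Pc(w_2)\le q_2^\eps$. Equivalently,
\begin{equation}\label{kato}
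\Pc(\max(w_1,w_2))\le0,\qquad\Pc(\min(w_1,w_2))\ge-q_1^\eps-q_2^\eps.
\end{equation}
Let $U=\max(u_1,u_2)$. Integrating and letting $\eps\to0$, we see that $\|u_1(t)-u_2(t)\|_1=2\int U(t)-2M$ is nonincreasing. Let $D$ be its limit as $t\to0$. We must show that $D=0$.

Rescale both solutions at levels $\lambda\to\infty$, so that $T(\lambda)\to0$. Proposition \ref{compact} yields two source solutions for some admissible law, whose distance is $D$ at all times. We may thus assume that $\|u_1(t)-u_2(t)\|_1=D>0$ for all $t$, and look for a contradiction.

\smallskip
\emph{Step 2: the sign of $u_1-u_2$.} Since $\int U$ is constant, the measure $\Pc(\max(w_1,w_2))$ tends to zero with $\eps$. Hence $\Pc(U)=0$ on $\{U>0\}$. Where $u_1$ and $u_2$ are both positive, each $U-u_i$ is then a nonnegative solution of a linear, locally uniformly parabolic equation with locally bounded coefficients. By the strong maximum principle, if $u_1=u_2>0$ at $(t,x)$, then $u_1=u_2$ on $(t-r,t]\times B_r(x)$ for some $r>0$.

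Let $A_1=\{u_1>u_2\}$ and $A_2=\{u_2>u_1\}$. Consider a segment in $\{u_i>0\}$ which starts in $A_i$ and along which time does not decrease. It has no first point of equality, so it stays in $A_i$. In other words,
\begin{equation}\label{sign}
\text{locally in $\{u_i>0\}$, the function $\mathbf 1_{A_i}$ is independent of $x$ and nondecreasing in $t$.}
\end{equation}

\smallskip
\emph{Step 3: translation.} The masses are equal and $D>0$, so both $A_i$ meet $\{t=1\}$. Choose $z\in\R^n$ such that the open set
\[O=\{(t,x)\in A_1:(t,x+z)\in A_2\}\]
meets $\{t=1\}$, and let $v(t,x)=\min(u_1(t,x),u_2(t,x+z))$. Apply the second inequality of \eqref{kato} to $u_1$ and the translate of $u_2$. It bounds $\partial_t(v-\eps)_+-D^2:\int_\eps^{\max(v,\eps)}\Sigma$ from below by minus a measure whose mass on compact time intervals tends to zero. Both functions in this expression are supported in $\{v\ge\eps\}$. By \eqref{sign}, the bound remains true when they are multiplied by $\mathbf 1_O$. Integrating and letting $\eps\to0$, we find that $\int\mathbf 1_Ov\,dx$ is essentially nondecreasing in time. So it is at least some $h>0$ for a.e. $t\ge1$.

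Now rescale at a small level $\lambda$. The shift becomes $z_\lambda=E(\lambda)^{-1/2}z$, which tends to $0$ with $\lambda$ by \eqref{adm2}. By \eqref{low} and \eqref{high}, there are $s,k>0$, independent of $\lambda$, such that
\[\int\min(u_1(t),2)\le h/3,\qquad\int(u_1(t)-k)_+\le h/3\qquad\text{for }s\le t\le2s.\]
If $sT(\lambda)\ge1$, the set $O'=O\cap\{v>2,\ s\le t\le2s\}$ therefore has measure at least $sh/(3k)$.

Let $\phi=\mathbf 1_{A_2}\min((u_2-1)_+,1)$. By \eqref{sign}, $\nabla\phi=\mathbf 1_{A_2}\mathbf 1_{1<u_2<2}\nabla u_2$, and so $\iint|\nabla\phi|^2\le C$ by \eqref{qmass}. On $O'$ we have $\phi(t,x)=0$ and $\phi(t,x+z_\lambda)=1$. Hence $sh/(3k)\le C|z_\lambda|^2$, which is false for small $\lambda$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Lemma \ref{lem-adm} and proposition \ref{unique} give the existence and uniqueness of $\bar\rho$. By $L^1$ contraction, it suffices to treat bounded, compactly supported data of mass $M$. By \eqref{basic}, the function $\rho(t_0+\cdot)$ is then of kind (a) for some $t_0$.

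Let $t_j\to\infty$, and choose $\lambda_j\to0$ with $T(\lambda_j)=t_j$. Rescale $\rho(t_0+\cdot)$ and $\bar\rho$ at level $\lambda_j$, and call the results $u_j$ and $\bar u_j$. They have the same law $\Sigma_j$, which converges along a subsequence to an admissible law. By propositions \ref{compact} and \ref{unique}, along a further subsequence both converge to the unique source solution of mass $M$ for that law. Consequently
\[\|\rho(t_j)-\bar\rho(t_j)\|_1=\|u_j(1-t_0/t_j)-\bar u_j(1)\|_1\to0.\]
The sequence $t_j$ was arbitrary, so the theorem is proved. \qed

\begin{proof}[Proof of corollary \ref{cor}]
Assumption \eqref{hyp} holds with $d=n\theta$, and $m_*>1-2/n$. It remains to compare $\bar\rho$ with $B$. Whenever $m_*>1-2/n$, both $\Sigma=\sigma\circ a$ and $\tilde\Sigma(\xi)=m^\theta\xi^{m_*-1}A$ are admissible, and $B$ is a source solution for $\tilde\Sigma$. Apply to $\bar\rho$ and $B$ the same changes of variables \eqref{rescale}, with $\lambda\to0$. Both laws converge to $\xi^{m_*-1}\Id$. Propositions \ref{compact} and \ref{unique} then give $\|\bar\rho(t)-B(t)\|_1\to0$.
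\end{proof}

\section{On sharpness and extension to nonlocal drifts}\label{sec-concl}

We say that $W$ has a \emph{barrier} if it has a first integral $0\le h\in C^2(\R^n)$, $h\not\equiv0$, which is periodic in $x_2,\dots,x_n$ and has bounded support in $x_1$. For the cellular flow, take $h=(\sin2\pi x_1\sin2\pi x_2)^4\,\mathbf 1_{0<x_1<1/2}$. For the lattice of jets, take $w_2^2$ restricted to one layer of tubes.

\begin{prop}\label{sharp}
Let $\theta$, $m_*$ and $B$ be as in corollary \ref{cor}, with $m_*>1-2/n$ so that $B$ exists. If $W$ has a barrier and $m-m_*\ge2/n$, then no solution of \eqref{pme} is asymptotic in $L^1$ to $B$ or to $\bar\rho$.
\end{prop}

\begin{proof}
We have just seen that $\|\bar\rho(t)-B(t)\|_1\to0$. Suppose that $\|\rho(t)-B(t)\|_1\to0$. We have $B(t,x)=t^{-\alpha}B(1,x/R)$, where $R=t^{\alpha/n}$ and $\alpha=(m_*-1+2/n)^{-1}$. The assumption on $m$ means that $\alpha(m-1)\ge1$.

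Let $\tilde\rho$ solve \eqref{pme} from time $t$ with $\tilde\rho(t)=B(t)$. On $[t,2t]$ we have $\tilde\rho\le Ct^{-\alpha}$ and, by contraction, $\|\tilde\rho-B\|_1=o(1)$ as $t\to\infty$. The first integrals $h_R=\sum_{|j|\le cR}h(\cdot-je_1)$ are bounded in $C^2$, so
\[\Big|\frac{d}{ds}\int h_R\,\tilde\rho(s)\Big|=\Big|\int\tilde\rho^{\,m}\Delta h_R\Big|\le C\|\tilde\rho^{\,m}-B^m\|_1+C\|\nabla B^m\|_1=o\big(t^{-\alpha(m-1)}\big).\]
Hence $\int h_R\,(B(2t)-B(t))\to0$. But $h_R(Rx)$ converges weakly-$*$ to a positive multiple of $\mathbf 1_{|x_1|<c}$, and $\int_{|x_1|<c}(B(2)-B(1))<0$ for small $c$. This is a contradiction.
\end{proof}

So the conclusion of theorem \ref{main} fails for the cellular flow when $m\ge3$, and for the lattice of jets when $4/3\le m<5/3$. For $m\ge5/3$ there is no Barenblatt solution of exponent $2-m$. In particular, in dimension three the range $m<1+1/n$, valid for all drifts, is optimal.

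\medskip

Theorem \ref{main} extends to some of the systems considered in \cite{CL}. Consider finitely many species evolving by
\begin{equation}\label{syst}
\partial_t\rho_i-\Delta\rho_i^m-\dive(\rho_iU_i[\rho])=0,\qquad U_i[\rho]=-W_i-\sum_jK_{ij}*\rho_j.
\end{equation}
Each $W_i$ is as in section \ref{sec-main}, and the $K_{ij}$ are divergence-free Schwartz vector fields. They need not be small or symmetric in $(i,j)$.

\begin{cor}
Let $s=n(m-1)$ satisfy $(s+1)(s+2)<2n$. For $n=3$ this is the whole range $m<4/3$, and for $n=2$ it includes $m\le5/4$. Let $(\rho_i)$ be a bounded solution of \eqref{syst}, in the sense of section \ref{sec-pme}, with nonnegative, nonzero, compactly supported data. Then $\|\rho_i(t)-\bar\rho_i(t)\|_1\to0$, where $\bar\rho_i$ is the source solution of the same mass associated with $W_i$.
\end{cor}

\begin{proof}
The assumption implies $s<1$, so theorem \ref{main} applies to each $W_i$. The drifts are bounded and divergence-free, so \eqref{basic} holds. In particular $V_i=\sum_jK_{ij}*\rho_j$ satisfies $\|V_i(t)\|_\infty\le Ct^{-n/(s+2)}$. The entropy inequality and the bound on the support give, for $t\ge2$,
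\[\int_0^{t}\!\!\int\rho_i^{m-2}|\nabla\rho_i|^2\le C\log t,\qquad\int\rho_i(t)^{2-m}\le Ct^s.\]
By the Cauchy--Schwarz inequality,
\[\int_t^{2t}\|V_i\cdot\nabla\rho_i\|_1\le C\,t^{\frac{s+1}2-\frac n{s+2}}\sqrt{\log t}.\]
The exponent is negative, so $V_i\cdot\nabla\rho_i\in L^1((2,\infty)\times\R^n)$. Treat this function as a source term in the $L^1$ contraction estimate. For large $t_0$, the function $\rho_i$ stays arbitrarily close, for all $t\ge t_0$, to the solution of \eqref{pme} with drift $W_i$ which starts from $\rho_i(t_0)$. That solution is asymptotic to $\bar\rho_i(t-t_0)$ by theorem \ref{main}. Finally, $\|\bar\rho_i(t-t_0)-\bar\rho_i(t)\|_1\to0$ by rescaling and proposition \ref{compact}.
\end{proof}

Our argument gives no rate of convergence, and it does not describe the solutions at or beyond the critical exponent. For the cellular flow with $m>3$ we expect the mass to concentrate near the separatrices, in a nonlinear analogue of the fractional kinetics found in \cite{HIKNP}, but we have not proved this.

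\begin{thebibliography}{99}
\bibitem{AH} G. Allaire and H. Hutridurga, {\it Upscaling nonlinear adsorption in periodic porous media -- homogenization approach}, Appl. Anal. \textbf{95}, 2126--2161 (2016).
\bibitem{AD} H. W. Alt and E. DiBenedetto, {\it Nonsteady flow of water and oil through inhomogeneous porous media}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{12}, 335--392 (1985).
\bibitem{AM} M. Avellaneda and A. J. Majda, {\it An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows}, Comm. Math. Phys. \textbf{138}, 339--391 (1991).
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, {\it Asymptotic analysis for periodic structures}, North-Holland, 1978.
\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, {\it Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 439--455 (2001).
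\bibitem{BW} H. Brezis and S. Wainger, {\it A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations \textbf{5}, 773--789 (1980).
\bibitem{CL} G. Carlier and M. Laborde, {\it A splitting method for nonlinear diffusions with nonlocal, nonpotential drifts}, arXiv:1606.04793 (2016).
\bibitem{Ca} J. Carrillo, {\it Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147}, 269--361 (1999).
\bibitem{CP} G.-Q. Chen and B. Perthame, {\it Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20}, 645--668 (2003).
\bibitem{DZ} G. Duro and E. Zuazua, {\it Large time behavior for convection-diffusion equations in $\R^N$ with periodic coefficients}, J. Differential Equations \textbf{167}, 275--315 (2000).
\bibitem{F} A. Fannjiang, {\it Time scales in homogenization of periodic flows with vanishing molecular diffusion}, J. Differential Equations \textbf{179}, 433--455 (2002).
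\bibitem{FP} A. Fannjiang and G. Papanicolaou, {\it Convection enhanced diffusion for periodic flows}, SIAM J. Appl. Math. \textbf{54}, 333--408 (1994).
\bibitem{FVV1} F. Feo, J. L. V\'azquez and B. Volzone, {\it Anisotropic fast diffusion equations}, arXiv:2007.00122 (2020).
\bibitem{FVV2} F. Feo, J. L. V\'azquez and B. Volzone, {\it Asymptotic behaviour of solutions and free boundaries of the anisotropic slow diffusion equation}, arXiv:2412.12295 (2024).
\bibitem{FVV3} F. Feo, J. L. V\'azquez and B. Volzone, {\it Self-similar solutions and asymptotic behaviour for anisotropic diffusion in the mixed regime}, arXiv:2612.17226 (2026).
\bibitem{FK} A. Friedman and S. Kamin, {\it The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. \textbf{262}, 551--563 (1980).
\bibitem{HIKNP} M. Hairer, G. Iyer, L. Koralov, A. Novikov and Z. Pajor-Gyulai, {\it A fractional kinetic process describing the intermediate time behaviour of cellular flows}, Ann. Probab. \textbf{46}, 897--955 (2018).
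\bibitem{HKK} S. Hwang, K. Kang and H. K. Kim, {\it Existence of weak solutions for porous medium equation with a divergence type of drift term}, Calc. Var. Partial Differential Equations \textbf{62} (2023).
\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, {\it The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. \textbf{29}, 1--17 (1998).
\bibitem{KZ} I. Kim and Y. P. Zhang, {\it Regularity properties of degenerate diffusion equations with drifts}, SIAM J. Math. Anal. \textbf{50}, 4371--4406 (2018).
\bibitem{KSZ} A. Kiselev, R. Shterenberg and A. Zlato\v{s}, {\it Relaxation enhancement by time-periodic flows}, Indiana Univ. Math. J. \textbf{57}, 2137--2152 (2008).
\bibitem{Ko} L. Koralov, {\it Random perturbations of 2-dimensional Hamiltonian flows}, Probab. Theory Related Fields \textbf{129}, 37--62 (2004).
\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, {\it Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
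\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, {\it A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. \textbf{7}, 169--191 (1994).
\bibitem{MP} E. Maru\v{s}i\'c-Paloka and A. Piatnitski, {\it Homogenization of a nonlinear convection-diffusion equation with rapidly oscillating coefficients and strong convection}, J. London Math. Soc. \textbf{72}, 391--409 (2005).
\bibitem{O} F. Otto, {\it The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations \textbf{26}, 101--174 (2001).
\bibitem{T} N. S. Trudinger, {\it Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. \textbf{21}, 205--226 (1968).
\bibitem{V} J. L. V\'azquez, {\it The porous medium equation: mathematical theory}, Oxford University Press, 2007.
\bibitem{W} D. Wei, {\it Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. \textbf{64}, 507--518 (2021); arXiv:1811.11904.
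\end{thebibliography}
\end{document}
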